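# A short proof that Las Vergnas's order shells the external activity complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardila, Castillo and Samper proved that every linear extension of Las Vergnas's external/internal order is a shelling order of the external activity complex of a matroid. We give a short proof from the definitions. The earlier facet that the shelling condition requires comes from a basis of maximum weight, where each element $e$ has weight $e$ or $-e$. The same argument shells the independence complex and the augmented external activity complex of Berget and Morales.

## 1. The theorem

Let $M$ be a matroid of rank $r$ on a linearly ordered set, which we identify with $E=\{1,\dots,n\}$. Loops and coloops are allowed. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$.

For a basis $B$, the sets of *internally passive* and *externally passive* elements are

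$$
\begin{aligned}
IP(B)&=\{e\in B:\ B-e+a\text{ is a basis for some }a\notin B\text{ with }a<e\},\\
EP(B)&=\{e\notin B:\ B-a+e\text{ is a basis for some }a\in B\text{ with }a<e\}.
\end{aligned}
$$

These are the elements that are not smallest in their fundamental cocircuit or fundamental circuit, respectively. The other elements are *active*:

$$IA(B)=B\setminus IP(B),\qquad EA(B)=(E\setminus B)\setminus EP(B).$$

Let $\overline E=\{\overline e:e\in E\}$ be a second copy of $E$. The *external activity complex* $\mathrm{Act}_<(M)$ has one facet for each basis $B$:

$$
F(B)=B\cup EP(B)\cup\overline{B\cup EA(B)}
=\bigl(E\setminus EA(B)\bigr)\cup\overline{E\setminus EP(B)}. \tag{1}
$$

These sets all have size $n+r$. They are distinct, because $B=\{e: e,\overline e\in F(B)\}$.

Las Vergnas's *external/internal order* [LV] on the bases is given by

$$
A\trianglelefteq B\iff IP(A)\cap EP(B)=\emptyset. \tag{2}
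$$

It is also described as the weakest order extending his internal and external orders. For completeness, Section 3 checks that the two descriptions agree.

**Theorem 1** (Ardila–Castillo–Samper [ACS, Theorem 1.1]). *Every linear extension $\prec$ of $\trianglelefteq$ is a shelling order of $\mathrm{Act}_<(M)$. That is, for all bases $A\prec C$ there are a basis $B\prec C$ and a vertex $v\in F(C)$ such that*

$$F(A)\cap F(C)\subseteq F(B)\cap F(C)=F(C)-v.$$

### Previous work

Ardila and Boocher [AB] introduced the complex, proved that it is Cohen–Macaulay for realizable $M$, and asked whether it is shellable.

The proof of Theorem 1 in [ACS, §4] first translates the shelling condition into three conditions on a basis exchange. It then tries one exchange and determines, in three cases, how that exchange can alter the activity of other elements. If it does, a second exchange is chosen and verified by three more cases and repeated circuit elimination.

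Berget and Morales [BM] extended the theorem to an augmented complex. Their proof uses the construction of [ACS] as a lemma, and on $\mathrm{Act}_<(M)$ it reduces to the argument of [ACS]. Berget and Fink [BF] proved Cohen–Macaulayness, but not shellability, for a generalization to pairs of matroids. I know of no proof of Theorem 1 other than that of [ACS].

### What is new

The contribution is the proof in Section 2. It obtains $B$ by a single extremal choice. It needs no reformulation of the shelling condition, no correction step and none of the six cases. It never has to identify which element enters the basis.

The proof uses two lemmas whose statements are known.

- Lemma 2 is the existence half of Crapo's interval partition [Cr]. Our proof is a variant of Dawson's idea [Da] of assigning to each set a nearest basis. Crapo's theorem also appears in [AB] and [ACS], but [ACS] applies it only after Theorem 1 has been proved.
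- Lemma 3 is part of Las Vergnas's characterization of his order [LV, Proposition 6.3].

The new observation is that these two facts give Theorem 1 at once. Each is proved below in a few lines, so we assume only textbook properties of closure and fundamental circuits [Ox, Chapter 1].

## 2. The proof

For a basis $B$ and $e\notin B$, let $\mathrm{Circ}(B,e)$ be the unique circuit in $B+e$. An element $b\in B$ lies in this circuit exactly when $B-b+e$ is a basis.

Write $B_{>e}=\{b\in B:b>e\}$, and define $B_{\ge e}$ likewise. For every $e\in E$,

$$
e\in EA(B)\iff e\in\mathrm{cl}(B_{>e}). \tag{3}
$$

Indeed, if $e\in B$ then both sides are false. If $e\notin B$ then both sides say that $\mathrm{Circ}(B,e)-e\subseteq B_{>e}$.

**Lemma 2.** *For every $N\subseteq E$ there is a basis $B$ with $IP(B)\cap N=\emptyset$ and $EP(B)\subseteq N$.*

*Proof.* Give $e$ the weight $-e$ if $e\in N$, and the weight $e$ otherwise. An element of $N$ is then lighter than every smaller element, and an element outside $N$ is heavier than every smaller element. Let $B$ be a basis of maximum total weight.

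An element of $IP(B)\cap N$ could be replaced in $B$ by a smaller element. An element of $EP(B)\setminus N$ could replace a smaller element of $B$. Either exchange would give a heavier basis, so both sets are empty. ∎

**Lemma 3.** *If $B\trianglelefteq C$, then $EA(B)\subseteq EA(C)$.*

*Proof.* Let $e\in EA(B)$, and consider any $b\in\mathrm{Circ}(B,e)-e$. Then $b>e$ and $B-b+e$ is a basis, so $b\in IP(B)$. By (2), $b\in C\cup EA(C)$. By (3), $b\in\mathrm{cl}(C_{\ge b})\subseteq\mathrm{cl}(C_{>e})$. Since this holds for every such $b$,

$$e\in\mathrm{cl}\bigl(\mathrm{Circ}(B,e)-e\bigr)\subseteq\mathrm{cl}(C_{>e}),$$

and so $e\in EA(C)$ by (3). ∎

**Proof of Theorem 1.** Let $A\prec C$. Then $C\trianglelefteq A$ fails, so there is $c\in IP(C)\cap EP(A)$. By (1), $\overline c$ lies in $F(C)$ but not in $F(A)$. Thus $F(A)\cap F(C)\subseteq F(C)-\overline c$.

Let $B$ be given by Lemma 2 for the set

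$$N=EP(C)+c.$$

Since $IP(B)$ misses $EP(C)$, we have $B\trianglelefteq C$. Since $IP(B)$ misses $c\in IP(C)$, we have $B\neq C$. Hence $B\prec C$.

Lemma 2 gives $EP(B)\subseteq EP(C)+c$, and Lemma 3 gives $EA(B)\subseteq EA(C)$. By (1), these inclusions say that $F(B)\supseteq F(C)-\overline c$. As $F(B)$ and $F(C)$ are distinct sets of equal size, $F(B)\cap F(C)=F(C)-\overline c$. ∎

The proof is complete, and it uses nothing from the rest of the paper.

**Example.** Take the matroid of [ACS, §3], whose bases are the $3$-subsets of $\{1,\dots,5\}$ other than $123$ and $145$. Let $C=345$ and $c=4$, so that $EA(C)=12$ and $EP(C)=\emptyset$. The construction of [ACS] first tries the basis $135$. Its facet misses both $\overline2$ and $\overline4$, so it must be corrected. Our weights are $1,2,3,-4,5$, and the heaviest basis is $B=235$. It has $EA(B)=1$ and $EP(B)=4$, so $F(B)\cap F(C)=F(C)-\overline4$.

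## 3. The two descriptions of the order

The facts in this section are due to Las Vergnas [LV]. We prove them to show that no work is hidden in taking (2) as the definition.

His *internal* and *external* orders are given by

$$A\le_{int}B\iff IP(A)\subseteq B,\qquad\qquad A\le_{ext}B\iff A\subseteq B\cup EA(B).$$

Passing to the dual matroid and complementing bases interchanges $IP$ with $EP$, and $IA$ with $EA$. It therefore reverses $\trianglelefteq$. So Lemma 3, applied to the dual, reads

$$
B\trianglelefteq C\implies IA(C)\subseteq IA(B). \tag{4}
$$

**Proposition 4.** *The relation (2) is a partial order, and it is the weakest one extending both $\le_{int}$ and $\le_{ext}$.*

*Proof.* Reflexivity is clear.

For transitivity, let $A\trianglelefteq B\trianglelefteq C$ and $e\in IP(A)$. By (2) and (4), $e$ lies in neither $EP(B)$ nor $IA(B)$. So $e\in IP(B)$ or $e\in EA(B)\subseteq EA(C)$. Either way $e\notin EP(C)$.

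For antisymmetry, let $A\trianglelefteq B\trianglelefteq A$. Then $IA(A)\subseteq B$ by (4). Also $IP(A)$ misses both $EP(B)$ and $EA(B)\subseteq EA(A)$, so $IP(A)\subseteq B$. Hence $A=B$.

Each of $A\le_{int}B$ and $A\le_{ext}B$ plainly implies $A\trianglelefteq B$. Conversely, let $A\trianglelefteq C$. The independent set $IP(A)$ lies in the spanning set $C\cup EA(C)$, so it extends to a basis $B\subseteq C\cup EA(C)$. Then $A\le_{int}B\le_{ext}C$. ∎

In particular, linear extensions of $\trianglelefteq$ exist, and $\mathrm{Act}_<(M)$ is shellable.

## 4. Other results from the same argument

### The independence complex and the $h$-vector

**Theorem 5** ([ACS, Theorem 1.2]). *Every linear extension $\prec$ of $\le_{int}$ is a shelling order of the independence complex of $M$.*

*Proof.* Let $A\prec C$. Then there is $c\in IP(C)\setminus A$, and so $A\cap C\subseteq C-c$. Let $B$ be given by Lemma 2 for $N=(E\setminus C)+c$. Then $IP(B)\subseteq C-c$, so $B\le_{int}C$ and $B\ne C$. Hence $B\prec C$.

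The set $C-c$ misses $EP(B)$ by Lemma 2, and it misses $EA(B)\subseteq EA(C)$ by Lemma 3. So $C-c\subseteq B$, and $B\cap C=C-c$. ∎

In a shelling, the *restriction set* of a facet $F$ consists of the vertices $v\in F$ such that $F-v$ lies in an earlier facet. The entry $h_i$ of the $h$-vector is the number of facets whose restriction set has size $i$ [Bj, Proposition 7.2.3].

**Corollary 6** ([ACS, §5 and Theorem 1.3]). *In Theorem 1 the restriction set of $F(C)$ is $\overline{IP(C)}$. In Theorem 5 the restriction set of $C$ is $IP(C)$. Hence the two complexes have the same $h$-vector, up to trailing zeros.*

*Proof.* In the proof of Theorem 1, the construction of $B$ used only that $c\in IP(C)$. So $F(C)-\overline c$ lies in an earlier facet for every $c\in IP(C)$. That proof also shows that every earlier facet omits such a vertex $\overline c$, so no other vertex is in the restriction set. The same reasoning applies to Theorem 5. ∎

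### The augmented external activity complex

Consider the pairs $(B,I)$ in which $B$ is a basis and $IP(B)\subseteq I\subseteq B$. Take vertices $x_e,y_e,z_e$ for $e\in E$. Write $x_S=\{x_e:e\in S\}$, and define $y_S$ and $z_S$ likewise. The *augmented external activity complex* has the facets

$$F(B,I)=x_{E\setminus EA(B)}\ \cup\ y_{B\setminus I}\ \cup\ z_{I\cup EA(B)}.$$

They are distinct and have size $n+r$. Declare $(B,I)\trianglelefteq(C,K)$ if either $B\trianglelefteq C$ and $B\ne C$, or $B=C$ and $I\subseteq K$.

These are the complex and the order of [BM], with the order on $E$ reversed. There a pair is recorded by the independent set $I$ alone, which determines $B$; see [BM, §2.3].

**Theorem 7** (Berget–Morales [BM]). *Every linear extension $\prec$ of this order is a shelling order of the augmented external activity complex.*

*Proof.* Let $(A,H)\prec(C,K)$. Suppose that $K\subseteq H\cup EA(A)$. Then $C\trianglelefteq A$, and if $C=A$ then $K\subseteq H$. This gives $(C,K)\trianglelefteq(A,H)$, a contradiction. So there is $c\in K$ with $z_c\notin F(A,H)$. It suffices to find an earlier facet containing $F(C,K)-z_c$.

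Put $Z=(K\cup EA(C))-c$. Lemma 2 for $N=E\setminus Z$ gives a basis $B$ with

$$IP(B)\subseteq Z\subseteq B\cup EA(B).$$

Let $I=B\cap Z$, so that $IP(B)\subseteq I\subseteq B$. Since $Z$ misses $EP(C)$, we have $B\trianglelefteq C$. If $B=C$, then $I=K-c$. Hence $(B,I)\prec(C,K)$.

We check that $F(C,K)-z_c\subseteq F(B,I)$ for each type of vertex.

- For the $x$-vertices, $EA(B)\subseteq EA(C)$ by Lemma 3.
- For the $y$-vertices, $C\setminus K\subseteq IA(C)\subseteq B$ by (4), and $C\setminus K$ misses $Z$. So $C\setminus K\subseteq B\setminus I$.
- For the $z$-vertices, $Z\subseteq I\cup EA(B)$ by the choice of $B$ and $I$. ∎
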